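\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Lovelock Gravity from the Entanglement of a Single State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ryu-Takayanagi (RT) formula for ball-shaped regions imposes Einstein's equations on perturbations of AdS through second order. It has been argued that Lovelock gravity passes the same test, so that balls cannot identify the bulk theory. In this paper, we show that within Lovelock gravity they do identify it, and that one state is enough. Specifically, we prove that the Jacobson-Myers entropies of arbitrarily small, slowly moving balls near one boundary point determine every Lovelock coupling and the whole Fefferman-Graham expansion of the metric. The state may have any amplitude, and no field equation is assumed. We need only an explicit algebraic condition on the boundary stress tensor, which black branes satisfy. If the first correction to Einstein gravity is of order $k$ in the curvature, an auxiliary metric reproduces the entropies through the RT formula below order $R^{(k+1)d}$ in the radius. We compute in closed form a term that excludes every metric at that order. In Gauss-Bonnet gravity this obstruction is present wherever the stress tensor is non-zero.
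\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{maldacena} assigns a spacetime to certain states of a conformal field theory, and the RT formula \cite{rt,hrt} reads that spacetime from their entanglement. How much of the gravitational dynamics can be read in the same way is only partly understood. For ball-shaped regions, the first law of entanglement is equivalent to the linearized field equations \cite{lmv,linear}. Faulkner et al.\ \cite{nonlinear} reached the second-order Einstein equations, and Haehl et al.\ \cite{hhpr} extended their argument to higher-curvature entropy functionals. At this order the entropies, written in terms of one-point functions, see the gravitational action only through two central charges, which many actions share \cite{haehl}. Lewkowycz and Parrikar \cite{lp} argued for the full non-linear Einstein equations, using regions of all shapes and the equality of bulk and boundary modular flow. A separate line of work recovers the metric \cite{bao1,bao2}, given that the entropy is an area.

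Lovelock gravity \cite{lovelock} is a natural place to ask whether balls can do better. Its field equations are of second order and its entropy functional is explicit, yet all of its members have the same linearization about AdS. Fan, La Nave and Phillips \cite{flp} argued that the Lovelock entropy of a ball is an area through second order, and concluded that the RT formula for balls does not single out a bulk theory. They attributed this to the symmetry of AdS, and anticipated that second-order conditions about a generic background would remove the ambiguity. We show here that the entropies of such a background already remove it, before any perturbation is applied.

\subsection{Key Results}

Let $d\geq4$ be the boundary dimension, and set the AdS radius to one. We call a metric \emph{admissible} if
\begin{equation}
ds^2=\frac{dz^2+(\eta_{\mu\nu}+H_{\mu\nu})\,dx^\mu dx^\nu}{z^2},\qquad H\sim\sum_{p>d-2}z^p\,Y_p(x).
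\label{eq:fg}
\end{equation}
The $Y_p$ are smooth, only finitely many of the real exponents $p$ lie below any bound, and the expansion may be differentiated. The metric $g$ of our state is admissible, with
\begin{equation}
H=z^d\,T(x)+\text{higher powers of }z.
\label{eq:state}
\end{equation}
Here $T$ is traceless, and in holography it is proportional to the boundary stress tensor. Any matter compatible with (\ref{eq:state}) is allowed, since $g$ need not solve a field equation.

A Lovelock theory is specified by couplings $b=(b_1,\dots,b_M)$, with $M=\lfloor d/2\rfloor$. The coupling $b_k$ multiplies the $k$th power of the deviation of the curvature from AdS in the field equations (section \ref{sec:lovelock}). We always assume $b_1\neq0$. Let $\Delta S_b[g]$ be the vacuum-subtracted Jacobson-Myers entropy \cite{jm} of the ball with center $x$, radius $R$ and unit timelike normal $u$. We take this functional as the entanglement entropy of the theory, following \cite{hms,dkp,dong,flp}. We use only its expansion at small $R$, on the extremal surface continuously connected to that of AdS. Einstein gravity is $b=(\kappa,0,\dots,0)$, for which $\Delta S_b=\kappa\,\Delta A$ is the RT formula.

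Let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues, and let $T_u$ be the restriction of $T$ to $u^\perp$. The Newton tensors of $T$ are
\begin{equation}
N_j=\sum_{i=0}^j\sigma_{j-i}(T)\,(-T)^i,\qquad\text{and they satisfy}\qquad \sigma_j(T_u)=-N_j(u,u).
\end{equation}
We call $T$ \emph{$k$-generic} if $T\ne0$ and $N_{k-1}$ is not a multiple of the identity. We call it \emph{generic} if this holds for $k=2,\dots,M$. Since $N_1=-T$, every non-zero $T$ is $2$-generic, and hence generic when $d=4,5$. A perfect fluid with pressure $P\neq0$ is generic in every dimension, because the two eigenvalues of $N_{k-1}$ differ by $d\binom{d-2}{k-2}P^{k-1}$.

In what follows, $U$ is any connected open set of centers and $\cV$ is any open set of normals $u$. Both may be arbitrarily small. Our central result is the following.

\begin{theorem}\label{thm:unique}
Let $g$ satisfy (\ref{eq:state}) and let $g'$ be admissible. Suppose that $\Delta S_b[g]$ and $\Delta S_{b'}[g']$ have the same expansion in $R$ on $U\times\cV$. Suppose also that either
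(a) $T$ is generic at one point of $U$, or
(b) $g$ is translation invariant and $T\neq0$.
Then $b=b'$, and $g$ and $g'$ have the same expansion (\ref{eq:fg}) over $U$. In case (a), the terms up to $R^{(M+1)d}$ suffice to fix $b$.
\end{theorem}

In particular, suppose that one such state has a Lovelock dual and obeys the RT formula for these balls, in some metric and with some Newton constant. Then the dual is Einstein gravity, and that metric is the dual one. It therefore obeys the full non-linear Einstein equations, with the matter of the dual theory, to all orders at the boundary. The next result locates the failure of the area law in the other theories.

\begin{theorem}\label{thm:order}
Let $g$ satisfy (\ref{eq:state}), and let $b_k$ be the first non-zero coupling among $b_2,\dots,b_M$. There is an admissible metric $\hat g$ such that
\begin{equation}
\Delta S_b[g]=b_1\,\Delta A[\hat g]+O(R^{(k+1)d})
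\end{equation}
for all centers and normals. If $T$ is $k$-generic at one point of $U$, then no admissible $g'$ and no $\kappa\neq0$ give $\Delta S_b[g]=\kappa\,\Delta A[g']+o(R^{(k+1)d})$ on $U\times\cV$.
\end{theorem}

The metric $\hat g$ reproduces the entropies through $k$th order in the perturbation of AdS, so the second-order agreement discussed in \cite{flp} extends to any order $k\le d/2$ for suitable couplings. However, $\hat g$ is not the Lovelock metric. We show in section \ref{sec:second} that for $b_2\neq0$ the entropy is not proportional to the area in $g$ itself, contrary to the claim in \cite{flp}. For $k=2$, the existence of $\hat g$ agrees with the universality found in \cite{nonlinear,hhpr}. The case $d=4$ with constant $T$ was computed by Banerjee et al.\ \cite{banerjee}, whose calculation stops one order before the obstruction.

Finally, the non-uniqueness proposed in \cite{flp} does hold, to all orders, if either the motion of the balls or the stress tensor is removed.

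\begin{theorem}\label{thm:frame}
Given $b$, $b'$, a metric $g$ satisfying (\ref{eq:state}) and one fixed $u$, there is an admissible $g'$ such that $\Delta S_{b'}[g']$ and $\Delta S_b[g]$ have the same expansion in $R$ for all balls with normal $u$. If $g$ is Poincar\'e invariant, one $g'$ works for all $u$.
\end{theorem}

\subsection{Summary of derivation}

It was pointed out in \cite{inviolable} that balls in all frames should determine the metric near the boundary, and that entropies should rarely be geometric. We turn this into a test by studying large boosts. The device is related to the plane-wave limit of boosted black branes \cite{ntt} and to the isolation of lowest-twist multi-stress tensors \cite{fh}.

Each coefficient in the expansion of $\Delta S_b$ in $R$ is a polynomial in the components, in the rest frame of the ball, of the $Y_p(x)$ and their derivatives. It is therefore real analytic in $u$, and an identity between coefficients on $\cV$ holds for all $u$. Choose an orthonormal frame and put
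\begin{equation}
u=e_0\cosh\theta+e_1\sinh\theta,\qquad n=e_0+e_1,\qquad \tau=T(u,u)=\tfrac14e^{2\theta}\,T(n,n)+O(1).
\end{equation}
The rest frame of the ball is given by $e_0'\pm e_1'=e^{\pm\theta}(e_0\pm e_1)$, and in its coordinates
\begin{equation}
T=\tau\,(dt+dx^1)^2+O(e^{\theta})\qquad(\theta\to\infty).
\label{eq:null}
\end{equation}
We will often use the following \emph{counting rule}. A fixed tensor with two indices has rest-frame components $O(e^{2\theta})$. So does any fixed \emph{double form}, meaning a tensor with two groups of antisymmetric indices, because each group contains $e_0'+e_1'$ at most once. The part that grows as $e^{2\theta}$ contains $dt+dx^1$ in both groups and is otherwise transverse to the boost.

The proofs rest on four formulas, which are derived in sections \ref{sec:rt} and \ref{sec:hee}.

First, suppose that two admissible metrics $g'$ and $\hat g$ agree on $U$ below the exponent $w$, and that their coefficients of $z^w$ differ by $Y$. Then
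\begin{equation}
\Delta S_b[g']-\Delta S_b[\hat g]=b_1\alpha_w\big(\tr Y+Y(u,u)\big)R^w+o(R^w),\qquad\alpha_w>0.
\label{eq:A}
\end{equation}

Second, the part of $\Delta S_b[g]$ quadratic in $H$ is
\begin{equation}
\big(-b_1\,a\,\tau^2+O(e^{3\theta})\big)R^{2d}+o(R^{2d}),\qquad a>0.
\label{eq:B}
\end{equation}
Here and below, estimates in $\theta$ refer to the coefficient of the stated power of $R$.

Third, suppose that $b_j=b'_j$ for $j<k$, where $k\geq2$, and let $\beta=b_k-b'_k$. Then there is an admissible $\hat g$ such that
\begin{equation}
\Delta S_b[g]-\Delta S_{b'}[\hat g]=\Big(\beta\,C_{k,k-1}\,\tau^2\,\sigma_{k-1}(T_u)+O(e^{5\theta})\Big)R^{(k+1)d}+o(R^{(k+1)d}).
\label{eq:C}
\end{equation}
This is the main calculation of the paper. The constants $C_{k,r}$ are positive and are given in (\ref{eq:Ckr}).

Fourth, for the same $b$ and $b'$ and the plane wave $H=\tau z^d(dt+dx^1)^2$,
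\begin{equation}
\Delta S_b-\Delta S_{b'}=\beta\,C_{k,1}\,(\tau R^d)^{2k-1}+O(R^{2kd}).
\label{eq:D}
\end{equation}
We now deduce the theorems.

\subsection{First order}

If $\tr Y+Y(u,u)$ vanishes on $\cV$, then $Y=(\tr Y)\eta$, and taking the trace gives $Y=0$. By (\ref{eq:A}), the entropies on $U\times\cV$ therefore determine the expansion of the metric once $b$ is known.

The same formula gives our test. Suppose that
\begin{equation}
\Delta S_b[g]-\Delta S_{b'}[\hat g]=f(x,u)R^w+o(R^w),
\end{equation}
and that some admissible $g'$ has $\Delta S_{b'}[g']=\Delta S_b[g]+o(R^w)$ on $U\times\cV$. Then $g'$ agrees with $\hat g$ below the exponent $w$. Hence $f$ is proportional to $\tr Y+Y(u,u)$ for some $Y(x)$, first on $\cV$ and then for all $u$. It follows that
\begin{equation}
f=O(e^{2\theta})\quad\text{at every point of $U$ and for every direction of the boost.}
\label{eq:test}
\end{equation}
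A mismatch that grows faster cannot be repaired by any choice of metric.

For one fixed $u$ there is no such restriction. A mismatch $f(x)R^w$ is removed by adding $z^wf\eta/((d-1)b'_1\alpha_w)$ to the metric, which leaves all lower orders unchanged. We start from AdS and repeat this step in order of increasing $w$. Borel's lemma then supplies a metric with the resulting expansion. If $g$ is Poincar\'e invariant, every $f$ is independent of $x$ and $u$, so the construction works in all frames at once. This proves Theorem \ref{thm:frame}.

\subsection{Second order}

Suppose that the entropies of $(b,g)$ and $(b',g')$ agree through $R^{2d}$, and that $T\neq0$ at a point of $U$. Take $\hat g$ with $\hat H=(b_1/b_1')H$. The terms linear in $H$ are proportional to the first coupling, so they cancel in $\Delta S_b[g]-\Delta S_{b'}[\hat g]$. By (\ref{eq:B}), the mismatch at $R^{2d}$ is
\begin{equation}
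f=-a\,b_1\Big(1-\frac{b_1}{b_1'}\Big)\tau^2+O(e^{3\theta}).
\end{equation}
A quadratic form that vanishes on the null cone is a multiple of $\eta$, so $T(n,n)\ne0$ for some null $n$. The test (\ref{eq:test}) then forces $b_1=b_1'$.

\subsection{Higher orders}

Suppose that $b_j=b'_j$ for $j<k$, that the entropies agree through $R^{(k+1)d}$, and that $T$ is $k$-generic at a point of $U$. The coefficient of $e^{6\theta}$ in (\ref{eq:C}) is
\begin{equation}
-\tfrac1{64}\,\beta\,C_{k,k-1}\;T(n,n)^2\,N_{k-1}(n,n).
\end{equation}
Both $T(n,n)$ and $N_{k-1}(n,n)$ are analytic on the connected sphere of null directions, and neither vanishes identically. Their product is therefore non-zero for some $n$, and (\ref{eq:test}) forces $\beta=0$. Induction on $k$ gives $b=b'$, and then (\ref{eq:A}) gives the equality of the metrics. This proves Theorem \ref{thm:unique}(a). Taking $b'=(\kappa,0,\dots,0)$ in the same two steps proves the negative part of Theorem \ref{thm:order}. Its positive part is (\ref{eq:C}) with $\kappa=b_1$.

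In case (b), we again have $b_1=b_1'$. By (\ref{eq:A}), $g'$ then has the form (\ref{eq:state}) with the same $T$. Its coefficients are constant on $U$, since the first one that was not would make the entropy depend on $x$. For either metric, the coefficient of $R^{md}$ is thus a sum of products of constant tensors $Y_p$, with exponents $p\geq d$ adding up to $md$. There are at most $m$ factors, and exactly $m$ only when each is $T$. By the counting rule and (\ref{eq:null}), the coefficient of $e^{2m\theta}R^{md}$ is that of the plane wave. Choosing $T(n,n)\neq0$, we see that $b$ and $b'$ assign the same entropy to the plane wave at every order. Equation (\ref{eq:D}) now gives $b=b'$ by induction, and the metrics agree as before.

\section{Lovelock gravity}\label{sec:lovelock}

\subsection{Lovelock action and AdS solution}

We abbreviate contractions with the generalized Kronecker delta by
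\begin{equation}
[X_1\cdots X_m]=\delta^{a_1\dots a_m}_{c_1\dots c_m}\,(X_1)^{c_1}{}_{a_1}\cdots(X_m)^{c_m}{}_{a_m}.
\end{equation}
A curvature tensor fills two slots and carries a factor $1/2$. The order of the factors is immaterial, and $[X^m]=m!\,\sigma_m(X)$. In dimension $D$, inserting the identity into a bracket with $m$ filled slots multiplies it by $D-m$. The tensor
$(X\wedge Y)^{ab}{}_{cd}=X^a_cY^b_d-X^a_dY^b_c+(X\leftrightarrow Y)$
enters a bracket as $2XY$.

Let $\cR$ be the Riemann tensor. The Lovelock Lagrangian is $(16\pi G)^{-1}\sum_{m=0}^Mc_m[\cR^m]$, and we rescale the $c_m$ so that $4G=1$. Up to boundary terms \cite{lovelock},
\begin{equation}
\delta\int\sqrt{|g|}\,[\cR^m]=\frac12\int\sqrt{|g|}\,[\delta g\,\cR^m].
\label{eq:var}
\end{equation}
Define $F^{ab}{}_{cd}=\cR^{ab}{}_{cd}+\delta^{ab}_{cd}$, which vanishes in AdS. Inside a bracket $\cR=F-\mathbf 1\mathbf 1$, so the gravitational side of the field equations is
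\begin{equation}
\sum_mc_m[X\cR^m]=\sum_kb_k[XF^k],\qquad
b_k=\sum_{m\geq k}(-1)^{m-k}\binom mk\frac{(d-2k)!}{(d-2m)!}\,c_m,
\label{eq:bk}
\end{equation}
for an arbitrary symmetric $X$. AdS is a vacuum solution when $b_0=0$. The relation (\ref{eq:bk}) is triangular, so $b_1,\dots,b_M$ determine the action, apart from a topological term in even bulk dimension.

\subsection{Linearized curvature}

On a background of constant curvature $-1$, a perturbation $h$ produces
\begin{equation}
F_1(h)^{ab}{}_{cd}=-2\nabla^{[a}\nabla_{[c}h^{b]}{}_{d]}+2\delta^{[a}_{[c}h^{b]}{}_{d]}
\label{eq:F1}
\end{equation}
at first order. Since the background $F$ is zero, $F_1$ obeys the Bianchi identity on each pair of indices with the background connection. From now on $h=g-g_{\rm AdS}$, and $F_1$ without an argument means $F_1(h)$.

For $H=z^pY$ with $Y$ constant, the slices of fixed $z$ are flat and have shape operator $\mathcal S=\mathbf 1-\frac p2z^pY$ at first order. Let $e$ be their unit normal. The Gauss and Riccati equations give $-\frac12\mathcal S\wedge\mathcal S$ for the tangential curvature and $z\partial_z\mathcal S-\mathcal S^2$ for $\cR^{e\mu}{}_{e\nu}$. The remaining components vanish. Hence
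\begin{equation}
F_1=\frac p2\,z^p\,Y\wedge\big(\mathbf 1-(p-1)\,e\otimes e\big),\qquad
[XF_1]=p(d-p)\,z^p\,[XY],
\label{eq:Fconst}
\end{equation}
where $X$ is any tensor along the boundary directions. For $H=z^dT$ with $T$ constant, it follows that inside a bracket
\begin{equation}
F_1=d\,h\,\Pi,\qquad \Pi=\mathbf 1-(d-1)\,e\otimes e.
\label{eq:Pi}
\end{equation}

\subsection{The comparison metric}\label{sec:chi}

Let $b$, $b'$, $k$ and $\beta$ be as in (\ref{eq:C}). We define $\hat g=g+\chi$, where $\chi$ is a perturbation of the form (\ref{eq:fg}) that solves
\begin{equation}
b_1[XF_1(\chi)]=\beta\,[XF_1^{\,k}]
\label{eq:chi}
\end{equation}
for all symmetric $X$ along the boundary directions. The right-hand side starts at $z^{kd}$. Derivatives in $x$ only raise the power of $z$. The pairing $[XY]=\tr X\tr Y-\tr(XY)$ is non-degenerate, and $p(d-p)\ne0$ for $p\geq kd$. By (\ref{eq:Fconst}), there is therefore a unique series $\chi$ starting at $z^{kd}$ that solves (\ref{eq:chi}). It is homogeneous of degree $k$ in $h$.

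By construction, the boundary components of the field equations of $b'$ on $\hat g$ agree with those of $b$ on $g$ up to $O(z^{(k+1)d})$. In Theorem \ref{thm:order}, the former are Einstein's equations.

\section{Ryu-Takayanagi in Lovelock gravity}\label{sec:rt}

The Jacobson-Myers functional is $\sum_mm\,c_m\int_\Sigma\sqrt\gamma\,[\tilde\cR^{m-1}]$ plus a boundary term, where $\gamma$ is the induced metric on $\Sigma$ and $\tilde\cR$ is its curvature. Under a surface integral, brackets have dimension $d-1$ and bulk tensors are restricted to $\Sigma$. Define $\tilde F$ from $\tilde\cR$ as before. Using (\ref{eq:var}) and $m\binom{m-1}{k-1}=k\binom mk$, we find that the couplings (\ref{eq:bk}) reappear:
\begin{equation}
\delta S=\frac12\sum_{k=1}^Mk\,b_k\int_\Sigma\sqrt\gamma\,[\delta\gamma\,\tilde F^{k-1}].
\end{equation}
Integrate this along the metrics $g_s=g_{\rm AdS}+sh$, $0\le s\le1$, and a family of surfaces $\Sigma_s$ with normal velocity $V$. Let $K$ be the normal-valued second fundamental form. Then $\partial_s\gamma=h-2V\!\cdot\! K$, and the Gauss equation gives $\tilde F=F+K\!\cdot\! K$ inside a bracket. Thus
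\begin{equation}
\Delta S_b=\sum_kb_k\Phi_k,\qquad
\Phi_k=\frac k2\int_0^1ds\int_{\Sigma_s}\sqrt\gamma\,\big[(h-2V\!\cdot\! K)\,(F+K\!\cdot\! K)^{k-1}\big].
\label{eq:master}
\end{equation}
The term $\Phi_1$ is the change of area. The extremal surface obeys $\sum_kk\,b_k[K\tilde F^{k-1}]=0$.

\subsection{Pure AdS spacetime}

An isometry of AdS brings any ball to rest, with center at the origin and unit radius. Its extremal surface in AdS is the hemisphere $t=0$, $z^2=1-|x|^2$, where $x$ now denotes the $d-1$ spatial coordinates. There $K=F=0$, and
\begin{equation}
\gamma_{ij}=\frac1{z^2}\Big(\delta_{ij}+\frac{x_ix_j}{z^2}\Big),\qquad
\gamma^{ij}=z^2(\delta^{ij}-x^ix^j),\qquad \sqrt\gamma=z^{-d}.
\label{eq:klein}
\end{equation}
The hemisphere is the common zero set of
\begin{equation}
Z^\rho=\frac{z^2+|x|^2-t^2-1}{2z},\qquad Z^t=\frac tz.
\end{equation}
These functions obey $\nabla\nabla Z^A=Z^Ag_{\rm AdS}$, and their gradients are orthonormal on the hemisphere. We describe a nearby surface by the values $v^A$ of $Z^A$ on it.

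We now expand in $h$ and call the power of $h$ the \emph{degree}. At each degree, extremality reads $b_1(\nabla^2-(d-1))v^A=\text{source}$. This has a unique decaying solution, since $-\nabla^2+d-1$ is positive. The decaying indicial root is $d-1$ and all exponents in (\ref{eq:fg}) exceed $d-2$. Hence the changes of $\gamma$ are integrable, and boundary terms and shifts of the cutoff do not contribute to (\ref{eq:master}). The first-order displacement is independent of $b$, because only $b_1$ enters the linearized condition.

The rescaling to unit radius multiplies the $j$th Taylor term of $z^pY_p$ by $R^{p+j}$. This produces the expansion in $R$. For the metric (\ref{eq:state}), a term of degree $m$ is $O(R^{md})$. Its coefficient of $R^{md}$ is found by setting $H=z^dT$, with $T$ frozen at the center of the ball.

\subsection{First-order perturbation}

At degree one, $\Delta S_b=\frac{b_1}2\int\sqrt\gamma\,\tr_\gamma h$. In the setting of (\ref{eq:A}), any term that contains a derivative of $Y$, or $Y$ together with another perturbation, is $o(R^w)$. The remaining term is
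\begin{equation}
\frac{b_1}2R^w\int_{|x|<1}z^{w-d}(\delta^{ij}-x^ix^j)Y_{ij}\,d^{d-1}x .
\end{equation}
Averaging over angles, and using $\delta^{ij}Y_{ij}=\tr Y+Y(u,u)$, proves (\ref{eq:A}) with
\begin{equation}
\alpha_w=\frac12\int_{|x|<1}z^{w-d}\Big(1-\frac{|x|^2}{d-1}\Big)d^{d-1}x>0.
\end{equation}

We also need the first-order displacement for $H=z^dT$ with $T$ constant. For any function $Z$, we have ${\rm Hess}_\Sigma Z=(\nabla\nabla Z)|_\Sigma+K(Z)$. Applying this to $Z^A$ gives
\begin{equation}
K^A_{ij}=({\rm Hess}\,v^A-v^A\gamma)_{ij}+\Gamma^A_{ij}
=\frac1z\,\partial_i\partial_j(zv^A)+\Gamma^A_{ij},
\qquad \Gamma^A=\big(\delta\Gamma^c\,\partial_cZ^A\big)\big|_\Sigma .
\label{eq:K}
\end{equation}
The second equality holds because both operators have the same principal part and annihilate $1/z$ and $x_i/z$. The non-zero changes of the Christoffel symbols are
\begin{equation}
\delta\Gamma^z_{\mu\nu}=\Big(1-\frac d2\Big)z^{d-1}T_{\mu\nu},\qquad
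\delta\Gamma^\mu_{z\nu}=\frac d2\,z^{d-1}T^\mu{}_\nu .
\end{equation}

By (\ref{eq:null}), the leading behavior at large boost is obtained from $T=\tau(dt+dx^1)^2$. Use the null components $Z^\pm=Z^\rho\mp Z^t$, for which $v\cdot K=\frac12(v^+K^-+v^-K^+)$ and $K\cdot K=K^+K^-$. With $dz=-x\cdot dx/z$, we find
\begin{align}
z\,\Gamma^\pm&=\Big(1-\frac d2\Big)\tau z^d\,(dx^1)^2-d\,\tau z^{d-2}(x_1\pm1)\,(x\cdot dx)\,dx^1,\label{eq:Gamma}\\
\tr_\gamma\Gamma^\pm&=-\frac\tau2\,z^{d+1}\big(d-2\pm2d\,x_1+(d+2)x_1^2\big).\label{eq:trGamma}
\end{align}
For a homogeneous polynomial $Q$ of degree $\ell$, direct differentiation gives
\begin{equation}
(\delta^{ij}-x^ix^j)\,\partial_i\partial_j(z^dQ)=z^d\big(\partial^2Q-(d+\ell)(d+\ell-1)Q\big).
\end{equation}
It follows that $\tr_\gamma K^\pm=0$ is solved by
\begin{equation}
v^\pm=-\frac{\tau\,z^{d-1}(1\pm x_1)^2}{2(d+1)}.
\label{eq:v}
\end{equation}
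The radial part is the displacement found in \cite{bchm}. The part odd in $x_1$ is a displacement in time.

Now restrict both indices of $K^\pm$ to tangent vectors with $dx^1=0$. There $\Gamma^\pm$ vanishes, and the derivatives in (\ref{eq:K}) act only on $z^d$. On the hemisphere,
\begin{equation}
\Pi_{ij}=\frac1{z^2}\Big(\delta_{ij}-(d-2)\frac{x_ix_j}{z^2}\Big),\qquad \partial_i\partial_jz^d=-d\,z^d\,\Pi_{ij}.
\label{eq:Piij}
\end{equation}
We obtain the simple relation
\begin{equation}
K^\pm=-d\,v^\pm\,\Pi\qquad\text{on }\ker dx^1.
\label{eq:KPi}
\end{equation}
Thus the extrinsic curvature is built from the same tensor $\Pi$ as the bulk curvature (\ref{eq:Pi}).

\subsection{Second-order perturbation}\label{sec:second}

The area at degree two is
\begin{equation}
\int\sqrt\gamma\,\Big(\tfrac18(\tr_\gamma h)^2-\tfrac14\tr_\gamma(h^2)-\tfrac12\,v\cdot\tr_\gamma\Gamma\Big).
\end{equation}
The last term is half the cross term between $h$ and $v$, as at the extremum of any quadratic functional. For the null tensor above, $h|_\Sigma$ has rank one and trace $\tau z^d(1-x_1^2)$. Equations (\ref{eq:trGamma}) and (\ref{eq:v}) then give
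\begin{equation}
-\frac{\tau^2}8\int z^d(1-x_1^2)\Big(1-x_1^2+\frac{d-2-(d+2)x_1^2}{d+1}\Big)d^{d-1}x .
\end{equation}
The mean of $x_1^2$ with weight $z^d(1-x_1^2)$ is $1/(2d+3)$. The result is therefore $-a\tau^2$, where
\begin{equation}
a=\frac{d-1}{4(d+1)}\int_{|x|<1}z^d(1-x_1^2)\,d^{d-1}x>0.
\end{equation}
As a check, $d=2$ gives $a=4/45$, in agreement with the exact geodesic length $\log\big(\sinh(2\sqrt\tau)/2\sqrt\tau\big)$.

The only other contribution of degree two is $\frac{b_2}2\int\sqrt\gamma\,[hF_1]$. It is linear in the double form $hF_1$, so it is $O(e^{2\theta})$ at order $R^{2d}$. This proves (\ref{eq:B}).

That contribution does not vanish. The case $k=r=2$ of the Appendix gives
\begin{equation}
\Delta S_b[g]-b_1\Delta A[g]=b_2\,\frac{d^2(d-3)}{d+2}\,\sigma_2(T_u)\,R^{2d}\int_{|x|<1}z^{d+2}\,d^{d-1}x+o(R^{2d}).
\end{equation}
For a black brane at rest, $\sigma_2(T_u)\neq0$. The argument of \cite{flp} drops this term by inferring from $\delta\cR^a{}_b=0$ that the Ricci contraction of the projected curvature is unperturbed. But that contraction runs only over the directions of $\Sigma$, and it retains the Weyl curvature (\ref{eq:Pi}).

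\section{Holographic Entanglement Entropy for Lovelock}\label{sec:hee}

It remains to prove (\ref{eq:C}) and (\ref{eq:D}). Let $b$, $b'$, $k$ and $\beta$ be as there, and let $\hat g=g+\chi$ be the metric of section \ref{sec:chi}. By (\ref{eq:master}), $\Phi_j$ starts at degree $j$, with the term $\frac12\int\sqrt\gamma\,[hF_1^{\,j-1}]$. Changing $b'$ to $b$ moves the extremal surface at degree $k$. By extremality, this motion affects the entropy only at degree $2k\geq k+2$, so we may ignore it in (\ref{eq:C}).

\subsection{Perturbation of order $k$}

Below degree $k$, the entropies $\Delta S_b[g]$ and $\Delta S_{b'}[\hat g]$ agree. At degree $k$ their difference is
\begin{equation}
\frac12\int_\Sigma\sqrt\gamma\,\Big(\beta\,[hF_1^{\,k-1}]-b_1[\chi]\Big).
\label{eq:degk}
\end{equation}
We show that this vanishes at every order in $R$, for arbitrary dependence of $h$ on the coordinates. The argument is a form of the first law \cite{iw,linear}. The same divergence structure underlies the Gauss-Bonnet-Chern mass \cite{gww}.

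Work on the slice $t=0$ of the rest frame, which is a totally geodesic hyperbolic space. By the Gauss equation, the restriction of $F_1$ to it is given by (\ref{eq:F1}) with the connection of the slice. Choosing $X$ in (\ref{eq:chi}) to be the projector onto the time direction gives
\begin{equation}
\beta\,[F_1^{\,k}]-b_1[F_1(\chi)]=0,
\label{eq:constraint}
\end{equation}
where the brackets are now those of the slice. Define a symmetric tensor $\mathcal P$ on the slice by
\begin{equation}
\tr(\mathcal PX)=\beta\,[XhF_1^{\,k-1}]-b_1[X\chi].
\end{equation}
Insert (\ref{eq:F1}) for $F_1(\chi)$ and for one factor of $F_1$ in (\ref{eq:constraint}). The Bianchi identity lets us move both derivatives outside the other factors of $F_1$. The result is
\begin{equation}
\nabla_a\nabla_c\mathcal P^{ac}=\mathcal P^a{}_a .
\end{equation}
Since $\nabla_a\nabla_cZ^\rho=Z^\rho g_{ac}$, the vector
\begin{equation}
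J^a=\mathcal P^{ac}\nabla_cZ^\rho-Z^\rho\nabla_c\mathcal P^{ac}
\end{equation}
has zero divergence.

Apply the divergence theorem, at each order in $R$, to the region between the ball and the hemisphere. The norm of $J$ is $O(z^{kd-1})$, so the flux through $z=\epsilon$ is $O(\epsilon^{(k-1)d})$ and tends to zero. On the hemisphere $Z^\rho=0$, and $\nu=\nabla Z^\rho$ is the unit normal. Hence $\int_\Sigma\sqrt\gamma\,\mathcal P(\nu,\nu)=0$. Inserting $\nu\otimes\nu$ into a bracket of the slice turns it into a bracket of $\Sigma$, so this integral is twice (\ref{eq:degk}).

\subsection{Perturbation of order $k+1$}

The difference therefore starts at degree $k+1$, and so at order $R^{(k+1)d}$. At this order we may set $H=z^dT$ with $T$ constant, and keep only the leading coefficient of $\chi$. There are three kinds of terms.

The first kind is bilinear in $h$ and $\chi$. These terms are $O(e^{4\theta})$ by the counting rule.

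The second is $\frac12(b_{k+1}-b'_{k+1})\int\sqrt\gamma\,[hF_1^{\,k}]$, which is absent if $k=M$. It is linear in one double form, and so is $O(e^{2\theta})$.

The third is $\beta$ times the part of $\Phi_k$ of degree $k+1$. Sort the terms of (\ref{eq:master}) by the total number $r$ of factors $h$ or $F$. Each of the other $k-r$ factors is $V\!\cdot\! K$ or $K\!\cdot\! K$, so such a term starts at degree $2k-r$. Only $r=k$ and $r=k-1$ can contribute.

For $r=k$, the integrand is the trace over $\Sigma_s$ of the bulk double form $hF^{k-1}$. This form depends only on $z$ and $T$, and each order of it in $s$ is $O(e^{2\theta})$. At degree $k+1$ we take either its next order in $s$, or its lowest order together with one first-order change of $\gamma$ or of the embedding. Those changes are linear in $T$. This contribution is thus $O(e^{4\theta})$.

Only the lowest order of the terms with $r=k-1$ is left. We evaluate the lowest order for any $1\leq r<k$, and call it $\Phi_k^{[r]}$. Here $F=sF_1$, the extrinsic curvature is $s$ times (\ref{eq:K}), and $V=v$. Using (\ref{eq:Pi}), the terms in the bracket of (\ref{eq:master}) are $s^{2k-r-1}$ times
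\begin{equation}
\binom{k-1}{r-1}d^{\,r-1}\big[h^r\Pi^{r-1}(K\!\cdot\! K)^{k-r}\big]
-2\binom{k-1}{r}d^{\,r}\big[h^r\Pi^{r}(v\!\cdot\! K)(K\!\cdot\! K)^{k-r-1}\big].
\label{eq:terms}
\end{equation}
The double form $h^r$ is $O(e^{2\theta})$, as is each $v$ and each $K$. To find the fastest growth, we replace each by its leading part. For $v$ and $K$ this is the solution (\ref{eq:v}). The leading part of $h^r$ contains $dx^1$ in both groups of indices. By antisymmetry, every other factor in the bracket is then restricted to $\ker dx^1$, where (\ref{eq:KPi}) applies:
\begin{equation}
K\cdot K=d^2\,v^+v^-\,\Pi\,\Pi,\qquad -2\,v\cdot K=2d\,v^+v^-\,\Pi .
\end{equation}
The two terms of (\ref{eq:terms}) are therefore proportional and have the same sign. Since
$\binom{k-1}{r-1}+2\binom{k-1}{r}=\frac{2k-r}{k}\binom kr$,
the integral over $s$ gives, at leading order in the boost,
\begin{equation}
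\Phi_k^{[r]}=\frac12\binom kr d^{\,2k-r-1}\int_\Sigma\sqrt\gamma\,(v^+v^-)^{k-r}\,\big[h^r\,\Pi^{2k-r-1}\big].
\label{eq:Phir}
\end{equation}
For $r=k$, this formula is also the exact lowest-order term $\frac12\int\sqrt\gamma\,[hF_1^{\,k-1}]$, with no boost required.

The Appendix evaluates (\ref{eq:Phir}) as $C_{k,r}\,\tau^{2(k-r)}\sigma_r(T_u)$, where
\begin{gather}
C_{k,r}=\frac{k!\,(d-1-r)!\;d^{\,2k-r}}{2p\,(k-r)!\,(d-2k)!\,(2d+2)^{2(k-r)}}
\int_{|x|<1}(1-|x|^2)^{p/2}(1-x_1^2)^{2(k-r)}\,d^{d-1}x,\label{eq:Ckr}\\
p=(r-1)d+2+2(k-r)(d-1).\label{eq:p}
\end{gather}
This constant is positive whenever $2k\leq d$, that is, for every Lovelock term that enters the field equations. For $r=k-1$ the leading term is of size $e^{6\theta}$ and its corrections are $O(e^{5\theta})$. This proves (\ref{eq:C}).

\subsection{Plane waves}

For $H=\tau z^d(dt+dx^1)^2$, a boost along $x^1$ rescales $\tau$ by $e^{2\theta}$. The counting rule then shows that $F$ is exactly linear in $\tau$ and contains $dt+dx^1$ in both pairs of indices. Since $h$ contains the same covector, every term of (\ref{eq:master}) with $r\geq2$ vanishes, on any surface. The term with $r=0$ starts at degree $2k$. Hence $\Phi_k$ starts at degree $2k-1$, with $\Phi_k^{[1]}$, and $\Phi_j$ for $j>k$ starts later.

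Changing $b'$ to $b$ now moves the surface at degree $2k-2$ or higher, which affects the entropy only from degree $4k-4\geq2k$. The replacements leading to (\ref{eq:Phir}) are exact for the plane wave, and $\sigma_1(T_u)=\tau$. This proves (\ref{eq:D}). In particular, the plane wave solves the vacuum equations of every Lovelock theory with this AdS radius, and yet its ball entropies distinguish all of them.

\section{Conclusion}

We have shown that the small balls of one generic state determine both the Lovelock theory and the expansion of the metric at the boundary. The mechanism is that a change of metric first affects the entropy through a quadratic form in the velocity of the ball. The leading effect of a Lovelock term can be absorbed into the metric, which is why second-order perturbation theory cannot tell Gauss-Bonnet from Einstein gravity. One order later, the extrinsic curvature of the entangling surface produces a term of sixth order in the velocity, which no metric can absorb.

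The results have definite limits. They concern the Jacobson-Myers family of functionals, and do not compare arbitrary higher-derivative theories. They determine the metric as an expansion in $z$, and so in an open bulk region only when it is analytic. Finally, for $d\geq6$ we have not treated inhomogeneous states whose stress tensor is non-zero but fails to be generic at every point. In such states the argument still fixes $b_1$ and $b_2$, and whether the remaining couplings are fixed is left open.

\appendix

\section{Calculation of $C_{k,r}$}

We evaluate the integral in (\ref{eq:Phir}), with $l=2k-r-1$ factors of $\Pi$. It is linear in the restriction to $u^\perp$ of the double form $T^r$.

For $r=k$, the rest of the integrand is invariant under $O(d-1)$. For $r<k$, it is invariant under the group $O(d-2)$ that fixes $x_1$, and the leading part of $T^r$ is $dx^1\otimes dx^1$ times a transverse double form. In both cases the rotation group acts irreducibly on the relevant space of antisymmetric tensors. The integral therefore depends only on the trace, which is proportional to $\sigma_r(T_u)$ (to its leading part, for $r<k$). To find the coefficient, it suffices to take $T_u={\rm diag}(\lambda_1,\dots,\lambda_r,0,\dots,0)$ in the factor $h^r$. Then $\sigma_r=\lambda_1\cdots\lambda_r$.

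Let $\mathcal D(X_1,\dots,X_m)$ be the coefficient of $t_1\cdots t_m$ in $\det\sum_it_iX_i$, for $m\times m$ matrices. In the coordinates (\ref{eq:klein}), with all indices lowered,
\begin{equation}
[h^r\Pi^l]=\frac{\mathcal D(h,\dots,h,\Pi,\dots,\Pi,\gamma,\dots,\gamma)}{(d-2k)!\,\det\gamma},
\end{equation}
with $d-1-r-l=d-2k$ copies of $\gamma$. Here $h_{ij}=z^{d-2}T_{ij}$ and $\det\gamma=z^{-2d}$.

The factors of $h$ contribute $r!\,\sigma_r\,z^{r(d-2)}$. They restrict the other $q=d-1-r$ matrices to the directions $y=(x_{r+1},\dots,x_{d-1})$. By (\ref{eq:klein}) and (\ref{eq:Piij}), each of these has the form $z^{-2}(\mathbf 1+c_i\,y\otimes y/z^2)$, with $c_i=-(d-2)$ for $\Pi$ and $c_i=1$ for $\gamma$. Thus $\sum_ic_i=q-(d-1)l$. The formula for the determinant of a rank-one perturbation of the identity gives
\begin{equation}
[h^r\Pi^l]=\frac{r!\,q!\,\sigma_r}{(d-2k)!}\;z^{2d+r(d-2)-2q}\Big(1+\frac{q-(d-1)l}{q}\,\frac{|y|^2}{z^2}\Big).
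\end{equation}
From (\ref{eq:v}),
\begin{equation}
v^+v^-=\frac{\tau^2z^{2d-2}(1-x_1^2)^2}{(2d+2)^2}.
\end{equation}
Including $\sqrt\gamma=z^{-d}$, the total power of $z$ outside the parenthesis is the number $p$ in (\ref{eq:p}).

Let $\varphi=(1-x_1^2)^{2(k-r)}$, which does not depend on $y$. Integrating the $y$-divergence of $y\,z^p\varphi$ over the ball gives
\begin{equation}
p\int z^{p-2}|y|^2\varphi\;d^{d-1}x=q\int z^p\varphi\;d^{d-1}x .
\end{equation}
The parenthesis may therefore be replaced by the constant
\begin{equation}
\frac{p+q-(d-1)l}{p}=\frac dp .
\end{equation}
The numerator equals $d$ for every $k$ and $r$, so the integral never vanishes. Collecting the factors in (\ref{eq:Phir}) yields (\ref{eq:Ckr}).

\end{document}
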